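# A Convergent Cluster Approach to the Dimerization of the Frustrated Spin-½ Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-½ Heisenberg chain with next-nearest-neighbour coupling $J$ is proved to be gapped and spontaneously dimerized for $|J-\frac12|\le\frac1{400}$. Every open chain of even length has a unique ground state with a gap of at least $1/40$, and the dimer order parameter of the infinite chain is at least $1/2$. The proof uses a hierarchy of cluster equations whose lowest member is Xian's coupled-cluster scheme SUB2-2. The hierarchy is solvable at every level, and its energies converge exponentially to the exact energy. No computer calculation is used.

## I. Introduction

Majumdar and Ghosh [1] found that products of nearest-neighbour singlets are ground states of

$$H=\sum_{l=1}^{N-1}\mathbf S_l\cdot\mathbf S_{l+1}+J\sum_{l=1}^{N-2}\mathbf S_l\cdot\mathbf S_{l+2}+\tfrac38N \tag{1.1}$$

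at $J=\frac12$. The excitations are domain walls between the two dimer patterns [2], and the gap at this point was proved in Ref. [3]. Field theory and numerical work indicate dimerization for all $J>0.2411$ [4].

Building on Parkinson's dimer operators [5], Xian [6] treated this phase by spin-wave theory and by the coupled-cluster method (CCM) in the SUB2-2 and SUB2 approximations. He proposed the CCM as a route to systematic improvement. High-order CCM calculations followed [7], without error bounds. Semidefinite programming now gives certified energies and correlations for finite chains [8].

The closest rigorous result away from $J=\frac12$ is the stability theorem of Nachtergaele, Sims and Young [9], which allows broken translational symmetry. It yields a gap and dimerization for sufficiently small $|J-\frac12|$. To my knowledge, no numerical threshold has been obtained, so neither property has been proved at any specified $J\ne\frac12$. The recent proof of the Haldane gap and its extensions [10] require a reflection positivity that the frustrating coupling spoils.

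In this article I prove the following.

**Theorem.** *Let $|J-\frac12|\le\frac1{400}$.*

*(a) For every even $N$, the ground state of (1.1) is unique and the gap is at least $1/40$.*

*(b) Let $\omega$ be any limit point of these ground states as both ends recede to infinity, the first site being odd. For every $r$ and every local operator $O$,*

$$\omega(\mathbf S_{2r}\cdot\mathbf S_{2r+1})-\omega(\mathbf S_{2r-1}\cdot\mathbf S_{2r})\ge\tfrac12,\qquad \omega(O^*[H,O])\ge\tfrac1{40}\big(\omega(O^*O)-|\omega(O)|^2\big).$$

*Hence $\omega$ and its translate by one site are distinct gapped ground states.*

*(c) For every $m\ge2$, the level-$m$ cluster equations (2.7) have a solution whose energy per spin differs from that of the infinite chain by at most $0.015\times1.05^{-m}$.*

Solving for cluster amplitudes rigorously goes back to Kirkwood and Thomas [11]. Their method needs an energy cost that grows with cluster size. That fails here, because a cluster may be a domain of the other dimer pattern, which costs energy only at its ends. I therefore use non-overlapping clusters and take all the positivity from their ends. The exponential weights follow Combes and Thomas [12]. The temporary cut-off in Sec. IV is modelled on Zahradník's version of Pirogov–Sinai theory [13].

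Sec. II derives the cluster equations, and Sec. III gives three inequalities. The theorem is proved in Sec. IV and compared with Ref. [6] in Sec. V. A five-spin calculation is left to the Appendix.

## II. Dimer Words and the Cluster Equations

Put $\delta=J-\frac12$, $\kappa=\sqrt3\,\delta/2$ and $g=1/\sqrt8$. Throughout, $|\delta|\le0.0025$, so $|\kappa|\le0.002166$.

Let $q_l=\mathbf S_l\cdot\mathbf S_{l+1}+\frac34$ be the triplet projector, and let $P_l$ project sites $l,l+1,l+2$ onto spin $\frac32$. Then

$$H=F_N+\tfrac12(q_1+q_{N-1}),\qquad F_N=\sum_{l=1}^{N-2}h_l,\qquad h_l=\tfrac34P_l+\delta\,\mathbf S_l\cdot\mathbf S_{l+2}. \tag{2.1}$$

Group the sites into dimers $(2r-1,2r)$. Then $H=\sum_rq_{2r-1}+\sum_rW_r$, where $W_r$ couples dimers $r$ and $r+1$. If $\mathbf T$ and $\mathbf K$ are the sum and difference of the two spins of a dimer,

$$W=\tfrac{1+\delta}2\,\mathbf T\cdot\mathbf T'+\tfrac\delta2\,\mathbf K\cdot\mathbf K'+\tfrac14(\mathbf T\cdot\mathbf K'-\mathbf K\cdot\mathbf T').$$

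Write $s$ for the dimer singlet and $t$ for a dimer triplet. Let $\pi$ and $\tau_t$ be the normalized states of two triplets with total spin 0 and 1. With suitable signs,

$$\begin{aligned}
W(ss)&=\kappa\pi, & W\pi&=\kappa\,ss-(1+\delta)\pi,\\
W(ts)&=\tfrac\delta2\,st+g\tau_t, & W(st)&=\tfrac\delta2\,ts+g\tau_t,\\
W\tau_t&=g(ts+st)-\tfrac{1+\delta}2\tau_t, & W&=\tfrac{1+\delta}2\ \text{ on spin 2}.
\end{aligned}\tag{2.2}$$

Also $F_{2L}=\sum_{r<L}b_r$, where $b_r=W_r+\frac12(q_{2r-1}+q_{2r+1})$.

I treat all chain lengths together. States are linear combinations of words in the letters $s,t$, products are concatenations, and $1$ is the empty word. The component of $\phi$ with $L$ letters is $\phi_L$, and $\Lambda\phi_L=L\phi_L$. Let $\phi\circ\psi$ denote $W$ applied at the junction of $\phi\psi$; it is zero if either factor is $1$. Then

$$H(\phi\psi)=(H\phi)\psi+\phi(H\psi)+\phi\circ\psi. \tag{2.3}$$

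Let $\mathcal C_m$ be the space of real vectors of total spin zero whose words have between 2 and $m$ letters and begin and end with a triplet. For $\xi\in\mathcal C_m$ define

$$u=s+\xi,\qquad \Omega=1+u+u^2+\cdots,\qquad \xi_2=a\pi,\qquad e=\kappa a. \tag{2.4}$$

Thus $\Omega_n$ is a sum over all tilings of $n$ dimers by singlets and clusters.

Let $\mathcal R'$ be the span of the words ending in a triplet, and let $\mathcal R$ be the span of $\mathcal R'$ and $1$. The superscript $\flat$ means that all final singlets are deleted from each word. For $\phi\in\mathcal R$, let $Y\phi$ be the sum over $d\ge1$ of the contractions of the last $d$ letters of $H\phi$ with $s^d$. Since $s^i=1-(1+\dots+s^{i-1})(1-s)$,

$$H\phi=(H\phi)^\flat-(Y\phi)(1-s). \tag{2.5}$$

Every definition and estimate below has a mirror image. The mirror images of $\mathcal R$ and $Y$ are $\tilde{\mathcal R}$ and $X$. For $\phi\in\mathcal R$ and $\psi\in\tilde{\mathcal R}$, put

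$$\phi\star\psi=\phi\circ\psi-(Y\phi)\psi-\phi(X\psi)+e\,\phi\psi. \tag{2.6}$$

By convention, $\xi_2$ is omitted whenever $X$ or $Y$ acts on the cluster vector $\xi$.

Let $\mathcal L\xi=s\circ\xi+\xi\circ s+[H\xi]$. The bracket deletes all initial and final singlets and discards the multiple of $1$. The **level-$m$ equations** are

$$\Phi_L=0\quad(2\le L\le m),\qquad \Phi=\kappa\pi+\mathcal L\xi-e(\Lambda+1)\xi+\xi\star\xi. \tag{2.7}$$

The associated energy per spin, without the constant in (1.1), is $-\frac38+\frac e2$.

For $m=2$ the equation is $\kappa+(1-\delta)a-3\kappa a^2=0$. With $a=-\sqrt3\,b_1$, where $b_1$ is Xian's amplitude, this is exactly the SUB2-2 equation (4.16) of Ref. [6]. The energies also agree.

The equations are chosen for the following identity. Define on $\mathcal R$

$$M\phi=(H\phi)^\flat+\phi\circ s-e\Lambda\phi+\phi\star\xi, \tag{2.8}$$

with mirror image $\tilde M$. Then

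$$\big(H-e(\Lambda-1)\big)(\phi\Omega\psi)=(M\phi)\Omega\psi+\phi\Omega(\tilde M\psi)+\phi\star\psi+\phi\Omega\Phi\Omega\psi. \tag{2.9}$$

To prove this, put $H'=H-e\Lambda$ and $\zeta=1-u$, so that $\zeta\Omega=\Omega\zeta=1$ and $1-s=\zeta+\xi$. Eq. (2.3) gives

$$H'(\phi\Omega\psi)=(H'\phi+\phi\circ u)\Omega\psi+\phi\Omega(H'u+u\circ u)\Omega\psi+\phi\Omega(H'\psi+u\circ\psi)+\phi\circ\psi.$$

The words without triplets in $H'u$ sum to $es^2-es=e(\zeta+\xi)^2-e(\zeta+\xi)$. No other word of $H\xi$ has singlets at both ends. Eq. (2.5) and its mirror image therefore give

$$H'u+u\circ u=\Phi+\zeta(1\star\xi)+(\xi\star1)\zeta-e\zeta+e\zeta^2,$$

$$H'\phi+\phi\circ u+\phi(1\star\xi)=M\phi-(Y\phi)\zeta.$$

Substituting these and the mirror image of the last line proves (2.9).

## III. Domain-Wall Inequalities

The first inequality bounds the energy gained by removing an end term from (2.1). It is the only place where invariance under a one-site translation is needed. Write $\lambda(\cdot)$ for the lowest eigenvalue.

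**Lemma 1.** *For $N\ge2$,*

$$\min_{2\le N'\le N}\lambda(F_{N'})\ \ge\ \min_{2\le N'\le N}\lambda(F_{N'}+\tfrac12q_1)-0.01 .$$

The proof is in the Appendix.

For positive weights $\gamma_L$, let $\langle\phi,\psi\rangle_\gamma=\sum_L\gamma_L^2\langle\phi_L,\psi_L\rangle$. I use two choices,

$$v_L=\rho^L,\qquad w_L=\rho^L(L+2)/4,\qquad\rho=1.05 .$$

They satisfy

$$\sum_{L\ge2}\rho^{-2L}<2.975^2,\qquad\sum_{L\ge2}(v_L/w_L)^2<2.132^2. \tag{3.1}$$

The right end of a word is governed by the operator

$$\mathcal E\phi=\tfrac12\phi+\phi\circ s+(b\phi)^\flat,\qquad\phi\in\mathcal R'.$$

Here $b$ acts on the last two letters and is zero on one-letter words. The multiple of $1$ is discarded.

**Lemma 2.** *Let $\gamma=v$ or $w$, and $2C_L=\gamma_{L+1}/\gamma_L+\gamma_L/\gamma_{L+1}$. Then*

$$\operatorname{Re}\langle\phi,\mathcal E\phi\rangle_\gamma\ge\sum_L(0.3798-0.3\,C_L^2)\,\gamma_L^2\|\phi_L\|^2 .$$

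*If $\phi_2$ is a multiple of $\pi$, the number $0.3798$ may be replaced by $0.4998-\delta$ at $L=2$.*

*Proof.* Let $x_L,y_L,p_L$ be the coefficient vectors of $\tau_t,\,st,\,\pi$ on the last two letters of $\phi_L$.

Deleting exactly one singlet from $b\phi_L$ gives $z_L=gx_L+\frac\delta2y_L$. This map is adjoint to $\phi\mapsto\phi\circ s$. Together the two maps contribute

$$(\gamma_L^2+\gamma_{L+1}^2)\operatorname{Re}\langle\phi_L,z_{L+1}\rangle\ge-0.3\,C_L^2\gamma_L^2\|\phi_L\|^2-\gamma_{L+1}^2\|z_{L+1}\|^2/0.3 .$$

Deletion of $i\ge2$ singlets arises only from the term $\kappa\,p_Lss$. It gives vectors $z_{L,i}$ of length $L-i$ with $\sum_i\|z_{L,i}\|^2\le\kappa^2\|p_L\|^2$. Their contribution is at least

$$-\sum_{L,i}\rho^{-i}\gamma_{L-i}\|\phi_{L-i}\|\,\gamma_L\|z_{L,i}\|\ \ge\ -0.1\sum_L\gamma_L^2\|p_L\|^2-\frac{(2.975\kappa)^2}{0.4}\|\phi\|_\gamma^2 .$$

The last coefficient is less than $0.0002$.

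Now combine the length-preserving part of $b$ with $-\|z_L\|^2/0.3-0.1\|p_L\|^2$. The result is $-\delta-0.1$ on $\pi$ and is positive on spin 2. On $(x_L,y_L)$ it is

$$\begin{pmatrix}\frac1{12}-\frac\delta2& g(1-\frac{5\delta}3)\\ g(1-\frac{5\delta}3)&\frac12-\frac{5\delta^2}6\end{pmatrix}.$$

After $0.12$ is added to the diagonal, this matrix has positive trace and determinant greater than $0.0007$. The combination is thus at least $-0.12$, and $0.5-0.12-0.0002=0.3798$.

If $\phi_2$ is a multiple of $\pi$, its deletion term is discarded, so the combination at $L=2$ equals $-\delta$. ∎

**Lemma 3.** *Let $|e|\le2\times10^{-5}$ and $\phi\in\mathcal R$. Let $\psi\in\tilde{\mathcal R}$ have total spin zero and no constant term. Then*

$$\begin{aligned}
\|1\star\psi\|_v&\le0.34\,\|\psi\|_v, &\|(\phi\star\psi)_n\|&\le1.01\,\rho^{-n}\|\phi\|_v\|\psi\|_v,\\
\|\phi\star\xi\|_v&\le2.16\,\|\phi\|_v\|\xi\|_w,\quad &\|\xi\star\xi\|_w&\le4.31\,\|\xi\|_w^2 .
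\end{aligned}$$

*Proof.* In either norm, the vectors $z_L$ contribute to $Y$ with norm at most $(g^2+\delta^2/4)^{1/2}/\rho$. The vectors $p_L$ contribute with norm at most $|\kappa|\sum_{d\ge1}\rho^{-d}=20|\kappa|$. These contributions depend on orthogonal parts of $\phi$, so $\|Y\|\le0.3396$. Likewise $\|X-e\|\le0.34$, which gives the first bound.

The first letter of the singlet $\psi_k$ is a maximally mixed triplet. By rotational invariance, $\|\phi_j\circ\psi_k\|^2$ is at most $\|\phi_j\|^2\|\psi_k\|^2$ times the average of $W^2$ over the nine two-triplet states. By (2.2), this average is

$$\tfrac19\big[3(1+\delta)^2+\tfrac34+\kappa^2\big]<0.42 .$$

The last $k$ letters have total spin 1 in $\phi_j\circ\psi_k$, and total spin 0 in the other terms of (2.6). These terms are therefore orthogonal to it. Put

$$f_j^2=\|\phi_j\|^2+4.8\|(Y\phi)_j\|^2,\qquad \tilde f_k^2=\|\psi_k\|^2+4.8\|(X\psi-e\psi)_k\|^2 .$$

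Since $0.42\times4.8>2$,

$$\|(\phi\star\psi)_n\|\le\sqrt{0.42}\sum_{j+k=n}f_j\tilde f_k .$$

Moreover, $\sqrt{0.42}\,(1+4.8\times0.34^2)<1.01$. Cauchy–Schwarz gives the second bound. Young's convolution inequality and (3.1) give the third. They also give the fourth, because $w_{j+k}\le w_jv_k+v_jw_k$. ∎

## IV. The Ground State and the Gap

Fix $m\ge2$ and put $R=0.0093$. For $\|\xi\|_w\le R$ one has $|e|<2\times10^{-5}$. Define

$$\mu_L=\min_{2\le N\le\max(2,\,2L-2)}\lambda(F_N),\qquad\epsilon_L=\min\{eL,\ \mu_L+0.016\}. \tag{4.1}$$

For the moment, replace $e\Lambda$ by $\epsilon_L$ at length $L\ge1$ in $\Phi$, $M$ and $\tilde M$. This cut-off will turn out to be inactive.

**Bulk clusters.** At length $L\ge3$, the operator $\mathcal L$ is the sum of $\mathcal E$, its mirror image, and the interior Hamiltonian $F_{2L-4}\ge\epsilon_L-0.016$. At $L=2$ the single bond $b=-\delta$ is counted only once.

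For the weights $w$, one has $C_2^2<1.076$, and $C_L^2<1.055$ for $L\ge3$. By Lemma 2, the linear part of $\Phi$ is bounded below with coefficient $0.351$ at $L=2$ and $0.110$ at $L\ge3$. With $\alpha=w_2|a|$, Lemma 3 gives

$$\langle\xi,\Phi\rangle_w\ge(0.110-4.31\|\xi\|_w)\|\xi\|_w^2+0.241\,\alpha^2+w_2^2e. \tag{4.2}$$

Here $w_2^2|e|\le0.00239\,\alpha$. On the sphere $\|\xi\|_w=R$, the first term exceeds $6.04\times10^{-6}$, while the last two sum to at least $-5.93\times10^{-6}$.

By Brouwer's theorem, the projection of $\Phi$ onto $\mathcal C_m$ has a zero inside the sphere. Fix such a zero $\xi$. Eq. (4.2) also shows that $e\le0$ and that $\|\xi\|_w=O(|\delta|)$ uniformly in $m$.

**End clusters.** On $\mathcal R'$, apart from the constant term of its image,

$$M\phi=\mathcal E\phi+\tfrac12q_1\phi+\sum_L(F_{2L-2}-\epsilon_L)\phi_L+\phi\star\xi,$$

with $F_0=0$. For the weights $v$, Lemma 2 gives $\operatorname{Re}\mathcal E\ge0.079$. Subtracting $0.016$ and $2.16R$ yields

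$$\operatorname{Re}\langle\phi,M\phi\rangle_v\ge0.0429\,\|\phi\|_v^2+\tfrac12\|q_1\phi\|_v^2\qquad(\phi\in\mathcal R'). \tag{4.3}$$

The constant term obeys

$$|(M\phi)_0|=\Big|\kappa\sum_{L\ge2}\langle s^{L-2}\pi,\phi_L\rangle\Big|\le0.0065\,\|\phi\|_v. \tag{4.4}$$

I now seek a real singlet $\beta'\in\mathcal R'$ with at most $m$ letters such that $\beta=1+\beta'$ satisfies $M\beta=c\beta$ up to length $m$. Necessarily $c=(M\beta')_0$. The source in this equation is $M1=e\xi-X\xi$.

Let $\alpha_1$ and $\alpha_2$ be the $w$-norms of the parts of $\xi-\xi_2$ whose first two letters have spin 1 and spin 0. These parts have lengths at least 3 and 4, respectively. By the proof of Lemma 3, they contribute vectors to $X\xi$ with $v$-norms at most $0.27\alpha_1$ and $0.03\alpha_2$. The first of these vectors begins with a triplet. Hence

$$\begin{aligned}|\langle\beta',X\xi\rangle_v|&\le0.27\alpha_1\|q_1\beta'\|_v+0.03\alpha_2\|\beta'\|_v\\&\le\tfrac12\|q_1\beta'\|_v^2+0.0062\|\beta'\|_v^2+0.0365R^2 .\end{aligned}$$

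On the sphere $\|\beta'\|_v=0.01$, Eq. (4.4) gives $|c|<10^{-4}$. Eq. (4.3) then gives

$$\langle\beta',(M-c)\beta\rangle_v\ge(3.66-3.17)\times10^{-6}>0 .$$

Brouwer's theorem supplies a solution $\beta$. Its mirror version supplies $\tilde\beta=1+\tilde\beta'$ with eigenvalue $\tilde c$. They satisfy

$$\|\beta'\|_v,\ \|\tilde\beta'\|_v\le0.01,\qquad|c|,|\tilde c|<10^{-4},\qquad\sum_L\|\beta'_L\|,\ \sum_L\|\tilde\beta'_L\|\le0.03. \tag{4.5}$$

**Coordinates for a finite chain.** Let $\Psi=\Omega\tilde\beta$. For $\phi\in\mathcal R$ with at most $n$ letters, define $\iota\phi=(\phi\Psi)_n$. This map is triangular in the position of the last triplet, with identity diagonal. It is therefore a bijection onto the states of $n$ dimers. The constant term of $\iota^{-1}\chi$ is $\langle s^n,\chi\rangle$.

To bound the inverse, put $\Gamma=1+s+s^2+\cdots$. The identity $(1-s-\xi)\Psi=\tilde\beta$ gives $\Gamma=(1-\Gamma\xi)\Psi-\Gamma\tilde\beta'$. Any state $\chi$ of $n$ dimers equals $(\chi^\flat\Gamma)_n$, so

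$$\chi=\iota(\chi^\flat-\chi^\flat\Gamma\xi)-(\chi^\flat\Gamma\tilde\beta')_n,$$

where words longer than $n$ are dropped.

Each component of $\chi^\flat\Gamma$ has norm at most $\|\chi\|$. Also $\sum_Lv_L\|\xi_L\|\le0.02$ and $(1-\rho^{-2})^{-1/2}<3.28$. The argument of $\iota$ thus has $v$-norm at most $(1+0.02\times3.28)\rho^n\|\chi\|$. The last term has norm at most $0.03\|\chi\|$. Iterating,

$$\|\iota^{-1}\chi\|_v\le1.1\,\rho^n\|\chi\|. \tag{4.6}$$

**The spectrum.** Suppose that $n\le m$ and that $\epsilon_L=eL$ for all $L\le n$. Eq. (2.9) with $\psi=\tilde\beta$ gives

$$G\equiv\iota^{-1}\big(H-e(n-1)-\tilde c\big)\iota=M+\iota^{-1}Q,\qquad Q\phi=(\phi\star\tilde\beta')_n+e\phi_n,$$

with $M$ truncated at length $n$. Lemma 3 and (4.6) give $\|\iota^{-1}Q\|\le0.0112$.

Write $G$ in blocks, with index 0 for the word $1$ and index 1 for $\mathcal R'$. If $\phi\in\mathcal R'$, every word of $Q\phi$ contains a triplet. For $\phi_j\circ\tilde\beta'_k$ this holds because its last $k$ letters have spin 1; for the other terms it is immediate. So $Q$ does not contribute to $G_{01}$.

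Eqs. (4.3)–(4.6) and Lemma 3 now give

$$\operatorname{Re}G_{11}\ge0.031+\tfrac12q_1,\qquad|G_{00}|<10^{-4},\qquad\|G_{01}\|\le0.0065,\qquad\|G_{10}\|\le0.007. \tag{4.7}$$

Here I used $|G_{00}|\le|\kappa|\sum_k\|\tilde\beta'_k\|$ and $\|G_{10}\|\le0.34(R+0.011)$.

By the Schur complement, any eigenvalue $z$ of $G$ with $\operatorname{Re}z<0.031$ satisfies

$$|z-G_{00}|\,(0.031-\operatorname{Re}z)\le\|G_{01}\|\,\|G_{10}\|. \tag{4.8}$$

The right side is below $4.6\times10^{-5}$. If $G_{01}$ is scaled continuously to zero, no eigenvalue can cross the line $\operatorname{Re}z=0.0155$. Exactly one eigenvalue, counted with multiplicity, therefore lies to its left.

The eigenvalues of $G$ are real. Eq. (4.8) shows that

$$\text{one lies in }(-0.002,\,0.002),\ \text{and all others exceed }0.029. \tag{4.9}$$

The same calculation applies to $H-\frac12q_1$. The term $\frac12q_1$ in (4.7) is lost. Since $q_1\Psi=\xi\Psi+\tilde\beta'$, the only other change is that $\|G_{10}\|\le0.018$. Eq. (4.8) then excludes $z\le-0.0036$. After reflection, this reads

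$$\lambda(F_{2n}+\tfrac12q_1)\ge e(n-1)-0.0037. \tag{4.10}$$

**Removal of the cut-off.** Clearly $\epsilon_1=e$. Suppose that $\epsilon_L=eL$ for all $L\le n$, where $n<m$. Then (4.10) holds for all even lengths up to $2n$.

An odd length adds one term $h_l\ge-\frac34|\delta|>-0.0019$. Lemma 1 and $e\le0$ give

$$\mu_{n+1}\ge e(n-1)-0.0037-0.0019-0.01\ge e(n+1)-0.016 .$$

Hence $\epsilon_{n+1}=e(n+1)$. By induction the cut-off is inactive, and $\xi$ solves (2.7). Eq. (4.9) holds for every $n\le m$. Since $m$ is arbitrary, this proves (a).

**The energy.** Let $\chi_n=(\beta\Omega\tilde\beta)_n$ for $1\le n\le m$. Its coefficient of $s^n$ is 1, so $\|\chi_n\|\ge1$. Eq. (2.9) and Lemma 3 give

$$\big\|(H-e(n-1)-c-\tilde c)\chi_n\big\|=\|(\beta\star\tilde\beta)_n\|\le0.007\rho^{-n}.$$

By (4.9), the ground-state energy $E_n$ of $n$ dimers therefore satisfies

$$|E_n-e(n-1)-c-\tilde c|\le0.007\rho^{-n}. \tag{4.11}$$

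Moreover, the sine of the angle between $\chi_n$ and the ground state is at most $\rho^{-n}/4$.

Write $e_m$ for the value of $e$ at level $m$. For every $m'\ge m$, Eq. (4.11) gives

$$|E_m-E_{m-1}-e_{m'}|\le0.015\rho^{-m}.$$

Thus $|e_m-e_{m'}|\le0.03\rho^{-m}$. By (4.11), the limit of $e_m$ is $\lim E_n/n$. Dividing by two proves (c).

**The dimer order.** Take $m=n$ and put $\nu_l=\|\Omega_l\|$. Contracting the last letter of $\Omega_l$ with $s$ gives $\Omega_{l-1}$, so $\nu_l$ is nondecreasing. By (3.1),

$$\sigma\equiv\sum_LL\|\xi_L\|\le4\times2.975\,R<0.111 .$$

Separating the tilings in which a cluster crosses a given cut yields $\nu_{l+l'}\ge(1-\sigma)\nu_l\nu_{l'}$. A triplet on dimer $r$ must belong to a cluster. Consequently

$$\|q_{2r-1}\Omega_n\|\le\frac\sigma{1-\sigma}\,\nu_n<0.125\,\nu_n .$$

By (4.5), $\|\chi_n-\Omega_n\|\le(1.03^2-1)\nu_n<0.061\,\nu_n$. It follows that $\|q_{2r-1}\chi_n\|\le0.2\|\chi_n\|$.

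In the normalized state $\chi_n$, therefore, $\langle\mathbf S_{2r-1}\cdot\mathbf S_{2r}\rangle\le-0.71$. The operator $\mathbf S_{2r}\cdot\mathbf S_{2r+1}$ has zero diagonal block on $q_{2r-1}=0$, and its off-diagonal block has norm $\sqrt3/4$. So

$$\langle\mathbf S_{2r}\cdot\mathbf S_{2r+1}\rangle\ge-\tfrac{\sqrt3}2(0.2)-\tfrac34(0.2)^2>-0.21 .$$

The normalized $\chi_n$ approaches the ground state in norm, which proves the first inequality in (b). The second holds on every finite chain by (a) and passes to the limit. ∎

## V. Discussion

The convergence of the hierarchy shows how accurate the approximations of Ref. [6] are near $J=\frac12$.

Let $\mathcal L_0$ be $\mathcal L$ at $\delta=0$, projected onto $\mathcal C_m$. It is symmetric in the unweighted inner product. At $\delta=0$ the proof of Lemma 2 allows constant weights and gives $\mathcal L_0\ge0.16$. Since $\|\xi\|_w=O(|\delta|)$, Eq. (2.7) reads $\mathcal L_0\xi=-\kappa\pi+O(\delta^2)$, uniformly in $m$. The exact energy per spin is therefore

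$$-\tfrac38-\tfrac38k\,\delta^2+O(|\delta|^3),\qquad k=\lim_{m\to\infty}k_m,\qquad k_m=\langle\pi,\mathcal L_0^{-1}\pi\rangle .$$

The numbers $k_m$ increase with $m$, being maxima of $2\langle\pi,y\rangle-\langle y,\mathcal L_0y\rangle$ over increasing spaces. Clearly $k_2=1$. For $m=3$, in the basis of the singlets of type $tt$, $ttt$ and $tst$,

$$\mathcal L_0=\begin{pmatrix}1&2g&0\\2g&2&2g\\0&2g&2\end{pmatrix},\qquad k_3=\tfrac75 .$$

The spin-wave energy of Ref. [6] corresponds to $k=\frac12$, and the SUB2-2 energy to $k=1$. They thus capture at most $5/14$ and $5/7$ of the leading correlation energy.

The theorem has clear limits. Its interval is much narrower than the dimerized phase found numerically, and its gap bound is about a tenth of the numerical gap [4]. I have not shown that there are only two pure ground states. Beyond $m=2$ the hierarchy differs from the usual SUB$n$ scheme, because its clusters cannot interleave, and I make no claim about the convergence of that scheme.

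Lemma 2 uses only the last two dimers of a word. Keeping more of them is the natural way to try to widen the interval.

## Appendix

Here I prove Lemma 1.

**Five spins.** The operator $H_5=\frac34(P_1+P_2+P_3)$ has the following spectrum.

- For total spin $\frac52$, the eigenvalue is $\frac94$.
- For total spin $\frac32$, the eigenvalues are $(7\pm\sqrt{21})/8$ and $(11\pm\sqrt{13})/8$. Indeed, on states with one reversed spin, $H_5=\frac94-\frac14\Delta$, where $\Delta$ is the sum of the graph Laplacians of the triangles $123$, $234$ and $345$.
- For total spin $\frac12$, the eigenvalues are $0,0,\frac12,\frac12,\frac54$. On the five-dimensional multiplicity space, the $P_l$ project onto three unit vectors whose mutual overlaps can all be taken to be $\frac13$.

The kernel is spanned by the dimer coverings $(12)(34)$ and $(23)(45)$, each with one free spin. Their overlap is $\frac14$.

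The operator $q_1q_4$ annihilates this kernel. Hence $H_5-0.275\,q_1q_4$ vanishes on the kernel, is at least $0.225$ on its complement within spin $\frac12$, and is at least $0.027$ on higher spins.

Let $U\ge-0.01$ be a rotationally invariant five-spin operator whose spectrum has half-width at most $\theta$. Suppose that its compression to the kernel has lowest eigenvalue $U_*\le0.01$. Its off-diagonal block has norm at most $\theta$, so completing the square gives

$$H_5-0.275\,q_1q_4+U\ge U_*-\theta^2/0.2. \tag{A.1}$$

On the sum and the difference of the two coverings, the compression of $q_l+q_{l+1}$ has eigenvalues $\frac35$ and $1$, for $l=1,2,3$. Since

$$\mathbf S_l\cdot\mathbf S_{l+2}=\tfrac32P_l+\tfrac34-q_l-q_{l+1},$$

the corresponding eigenvalues for $\mathbf S_l\cdot\mathbf S_{l+2}$ are $\frac3{20}$ and $-\frac14$.

**The end of a chain.** Let $E$ and $E'$ be the minima on the left and right of Lemma 1, and let $E$ be attained at length $N'$. Both are nonpositive, as length 2 shows.

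If $N'\le5$, then $E\ge-\frac94|\delta|>E'-0.01$. Suppose therefore that $N'\ge6$ and, for a contradiction, that $E'>E+0.01$.

For $j\le5$, the tail $F^{(j)}=\sum_{l\ge j}h_l$ is itself a chain of at least two sites. Thus $F^{(j)}\ge E$ and $F^{(j)}+\frac12q_j\ge E'$. For $j=1,2$, the projector $q_j$ commutes with both $F^{(j+3)}$ and $q_{j+3}$. Consequently

$$F^{(j+3)}-E\ge0.55\,q_j(F^{(j+3)}-E)\ge0.0055\,q_j-0.275\,q_jq_{j+3}.$$

Put $Z_j=h_j+h_{j+1}+h_{j+2}-0.275\,q_jq_{j+3}$. Adding the two inequalities and using $h_1\ge\delta\,\mathbf S_1\cdot\mathbf S_3$ gives

$$2(F_{N'}-E)\ge\big[Z_1+\delta\,\mathbf S_1\cdot\mathbf S_3+0.0055(q_1+q_2)\big]+Z_2. \tag{A.2}$$

Apply (A.1) to the bracket on sites 1–5. There

$$U_*=\min(0.0033+0.6\delta,\ 0.0055-\delta),\qquad\theta=2|\delta|+\tfrac34(0.0055)<0.0092 .$$

Apply it also to $Z_2$ on sites 2–6. There

$$U_*=\min(0.45\delta,\ -0.75\delta),\qquad\theta=\tfrac32|\delta|<0.0038 .$$

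For $|\delta|\le0.0025$, the two values of $U_*$ sum to at least $0.000675$. The two errors $\theta^2/0.2$ sum to less than $0.0005$. The right side of (A.2) is therefore strictly positive, which contradicts the definition of $E$. ∎
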